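\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\title{Embeddings of very general hypersurfaces in $\cc^n$ and the Abhyankar--Moh property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed embeddings in $\cc^n$, $n\geq 3$, of the hypersurface defined by a very general polynomial $F$ of degree $d\geq 2n+2$. We show that such an embedding extends to an automorphism of $\cc^n$ iff the general fibre of its equation has the same Betti numbers as the hypersurface. As an application we construct in every dimension smooth (disconnected) hypersurfaces with the {\em Abhyankar--Moh property}, i.e.\ all of whose embeddings extend. As another application we show that $F$ is determined up to a change of coordinates by the isomorphism classes of its fibres. We also show that the finiteness theorem of Abhyankar and Singh on curves with one place at infinity fails in higher dimensions.
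\end{abstract}

\maketitle

\section{Introduction}

A closed subvariety of $\cc^n$ has the {\em Abhyankar--Moh property} if each of its closed embeddings in $\cc^n$ is the restriction of an automorphism of $\cc^n$. This property holds for a line in the plane \cite{AM,Su} and for smooth subvarieties of dimension at most $n/2-1$ \cite{Ka91,Sr}; for plane curves see also \cite{ASi,ASa}. Much less is known about hypersurfaces when $n\geq 3$. Jelonek \cite{Je} proved the property for the singular hypersurface $z_1\cdots z_n=0$. Many smooth hypersurfaces do not have it \cite{KZ,SY}, and for $n\geq 4$ these include the hyperplane \cite{OAa}, contrary to the conjecture of Abhyankar and Sathaye. To our knowledge it has been open, for each $n\geq 3$, whether {\em any} smooth hypersurface of $\cc^n$ has the Abhyankar--Moh property. In this article we show that the answer is affirmative.\\

The two-dimensional theory concerns curves with one place at infinity. Such a curve is always a topologically general fibre of its equation \cite{Mo,Su}, and it has only finitely many embeddings up to automorphisms of the plane \cite{ASi}. We work with the simplest analogues of these curves, namely the smooth hypersurfaces $H_F:=\{F=0\}$ whose closures are transverse to the hyperplane at infinity. We call an embedding of $H_F$, with equation $f$, {\em typical} if the general fibre of $f$ has the same Betti numbers as $H_F$. Clearly only typical embeddings can extend to automorphisms.\\

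Given an embedding of $H_F$, each coordinate function of $H_F$ has a unique extension to a polynomial of degree less than $\deg(f)$, which we call its {\em adjoint}. Our main technical result is that for very general $F$ and a typical embedding, the periods of the adjoints along the fibres of $f$ have a simple normal form (Theorem \ref{period-thm}). This forces the degrees of the adjoints to be less than {\em half} of $\deg(f)$ (Theorem \ref{degree-thm}), so that quadratic identities which hold on the hypersurface hold on all of $\cc^n$. For $n\geq 3$ and a very general $F$ of degree $d\geq 2n+2$, we deduce the following:

\begin{itemize}
\item Every typical embedding of $H_F$ extends to an automorphism of $\cc^n$ (Theorem \ref{main-thm}). No bound on the degree of the embedding is assumed.

\item The union of $H_F$ and any $(d-1)^n+1$ other smooth fibres of $F$ has the Abhyankar--Moh property (Corollary \ref{amp-cor}). Here nothing at all is assumed about the embedding.

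\item $F$ satisfies a `Torelli theorem': if $P$ is a polynomial such that $P^{-1}(c)\cong F^{-1}(c)$ for all $c$, then $P$ and $F$ differ by a change of coordinates (Corollary \ref{torelli-cor}). For linear $F$ this statement is true if $n=3$ \cite{Ka02} and false if $n=4$ \cite{OAb}.
\end{itemize}

Special polynomials behave differently. For every $n\geq 3$ we give an $H_F$ as above with infinitely many inequivalent embeddings (Example \ref{infinite-example}). Thus the theorem of Abhyankar and Singh does not carry over to hypersurfaces with one smooth divisor at infinity.\\

Several of our tools come from the theory of projective hypersurfaces. We extend to the ambient space the vector fields on the universal hypersurface used by Voisin \cite{Vo} and Siu \cite{Siu}. The resulting differential equations are of the type studied in \cite{GKZ}, and we solve them with the symmetrizer lemma \cite{Do,DG}. Theorem \ref{period-thm} is close in spirit to the maximality theorem of Carlson and Donagi \cite{CD}.\\

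The hypersurfaces of Corollary \ref{amp-cor} are disconnected, and we do {\em not} prove that $H_F$ itself has the Abhyankar--Moh property. By Theorem \ref{main-thm}, what is missing is precisely an analogue of the theorem of Moh and Suzuki:

\begin{problem}
Let $F$ be very general of large degree. Is every closed embedding of $H_F$ in $\cc^n$ typical?
\end{problem}

\subsection{Organization}
Section \ref{presection} collects what we need about vanishing cycles, logarithmic forms and Jacobian rings. In Section \ref{structure-section} we put embeddings in families and attach adjoints and vector fields to them. Section \ref{degree-section} starts with two examples and then states the three technical theorems. In Section \ref{rigid-section} we derive the main results from these. Appendix \ref{sym-appendix} contains the symmetrizer lemma, and Appendices \ref{integral-appendix}--\ref{degree-appendix} contain the proofs of the theorems of Section \ref{degree-section}.

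\section{Preliminaries}\label{presection}

Throughout the article $n\geq 3$, $d\geq 2n+2$, $e:=d-n$ and $\mu:=(d-1)^n$. We write $S_k$ for the degree $k$ part of $S:=\cc[z_0,\ldots,z_n]$, and identify it via $z_0=1$ with the space of polynomials of degree at most $k$ in $z=(z_1,\ldots,z_n)$. For $g\in S_k$, $\deg(g)$ is the degree of the latter polynomial. We set $\partial_i:=\partial/\partial z_i$. `Very general' means outside a countable union of proper Zariski closed subsets of $S_d$.

\subsection{Good polynomials and typical embeddings}

\begin{defn}
Let $F\in S_d$, and let $F_j$ be its homogeneous components as a polynomial in $z$. We say that $F$ is {\em good} if
\begin{enumerate}
\item[(G1)] $\{F=0\}\subset\pp^n$ and $\{F_d=0\}\subset\pp^{n-1}$ are smooth;
\item[(G2)] the critical points of $F:\cc^n\to\cc$ are non-degenerate;
\item[(G3)] the forms $\partial_i\partial_jF$, $0\leq i\leq j\leq n$, are linearly independent, and the forms $z_i\partial_jF$, $0\leq i,j\leq n$, are linearly independent modulo $z_0^{d-1}$;
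\item[(G4)] $\{F_d=0\}$ has no non-trivial projective automorphism, and $F_{d-1}$ is not a linear combination of the partial derivatives of $F_d$.
\end{enumerate}
\end{defn}

These conditions hold on a dense open subset of $S_d$. For (G4) see \cite{MM}. Condition (G3) is open, and comparing powers of $z_0$ shows that it holds for $P+z_0^3Q$, where $P,Q$ are general forms in $z$ of degrees $d$ and $d-3$.

If (G1) holds, then $H_F$ is homotopic to a bouquet of $\mu$ spheres of dimension $n-1$. In particular its units are constant. Moreover $dz/dF$, where $dz:=dz_1\wedge\cdots\wedge dz_n$, is a nowhere vanishing form on $H_F$ which is holomorphic on every smooth compactification.

\begin{defn}
Let $\iota$ be a closed embedding of $H_F$ in $\cc^n$, where the target has coordinates $x=(x_1,\ldots,x_n)$. An {\em equation} of $\iota$ is a generator $f\in\cc[x]$ of the ideal of the image. We say that $\iota$ is {\em typical} if the general fibre of $f$ has the same Betti numbers as $H_F$. We say that $\iota$ {\em extends} if there is an automorphism $\zeta$ of $\cc^n$ such that $\zeta\circ\iota$ is the inclusion.
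\end{defn}

The next lemma is a version of the count of vanishing cycles in \cite{Br}.

\begin{lemma}\label{many-lemma}
If $\mu+2$ distinct fibres of $f\in\cc[x]$ are smooth and have the Betti numbers of $H_F$, then so does the general fibre.
\end{lemma}

\begin{proof}
Let $C$ be the cone of the trace map $Rf_!\qq\to\qq[2-2n]$; then $H^*_c(\cc,C)=0$. A perverse sheaf on $\cc$ has compactly supported cohomology only in degrees $0$ and $1$. Hence the perverse spectral sequence degenerates, and each perverse cohomology sheaf of $C$ has Euler characteristic zero. This means that its generic rank equals the total dimension of its vanishing cycles.

Let $v_c$ be the total dimension of the vanishing cohomology of $Rf_!\qq$ at $c$, and let $b$ be the sum of the reduced Betti numbers of the general fibre. We have shown that $\sum_cv_c=b$. The vanishing cohomology at $c$ is that of the cone of the specialization map from $R\Gamma_c(f^{-1}(c))$ to $R\Gamma_c$ of the general fibre. So if $c_0$ is one of the given values, then $b\leq\mu+v_{c_0}$, i.e.\ $\sum_{c\neq c_0}v_c\leq\mu$. Therefore $v_c=0$ for one of the other $\mu+1$ values, and the lemma follows from Poincar\'e duality.
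\end{proof}

\subsection{Logarithmic forms}
A regular $p$-form on a smooth variety is {\em logarithmic} if it has logarithmic poles on a compactification with simple normal crossing (snc) boundary. This does not depend on the compactification and is preserved by pull back. These forms are closed, and they map isomorphically onto the piece $\Fil^pH^p$ of the Hodge filtration \cite{De}.

Let $p:Y\to B$ be a projective morphism of complex manifolds of relative dimension $r$, with a boundary divisor on $Y$. We consider two situations:
\begin{enumerate}
\item[(I)] $p$ is smooth and the boundary is snc relative to $B$.
\item[(II)] $B=M\times\Delta$, where $\Delta$ is a disc with coordinate $y$, and $B$ has boundary $\{y=0\}$. Over $\{y\neq0\}$ we are in situation (I), the divisor of $y$ on $Y$ is reduced and is part of the boundary, and the boundary is snc relative to $M$.
\end{enumerate}
Set $L:=\Omega^r_{Y/B}(\log)$. There is an exact sequence
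\begin{equation}\label{lift-sequence}
0\to\Omega^{r-1}_{Y/B}(\log)\to T_Y(-\log)\otimes L\to p^*T_B(-\log)\otimes L\to0 .
\end{equation}

\begin{thm}[{\cite{De,Katz,St}, \cite[Section 5]{SZ}}]\label{hodge-thm}
In both situations the sheaves $R^jp_*\Omega^i_{Y/B}(\log)$ are locally free, and they are the graded pieces of the Hodge filtration of $R^{i+j}p_*\Omega^\bullet_{Y/B}(\log)$. The Gauss--Manin connection $\nabla$ satisfies Griffiths transversality. Moreover:
\begin{enumerate}
\item In situation (I) the connecting map $T_B\otimes p_*L\to R^1p_*\Omega^{r-1}_{Y/B}(\log)$ of \eqref{lift-sequence} is, up to sign, the map induced by $\nabla$.
\item In situation (II) the de Rham bundles are the canonical extensions of their restrictions to $\{y\neq0\}$. In particular a meromorphic section whose periods are bounded on sectors is holomorphic along $\{y=0\}$. \qed
\end{enumerate}
\end{thm}

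\subsection{Jacobian rings}
Let $F$ be good. The ring $J:=S/(F,\partial_1F,\ldots,\partial_nF)$ is an Artinian complete intersection with socle in degree $\varsigma:=(n+1)d-2n-1$. Note that $2d+e\leq\varsigma$, and that $J_k=S_k$ for $k\leq e+1$. For $P\in S_{e+qd}$ let $[P]_q\in H^{n-1}(H_F)$ be the residue of the class of $P\,dz/F^{q+1}$. For $g\in S_e$ we write $[g]:=[g]_0$; this is the class of $g\,dz/dF$.

\begin{thm}[{\cite{AsS}, cf.\ \cite{Gr}}]\label{griffiths-thm}
For $0\leq q\leq n-1$, the classes $[P]_q$ fill up $\Fil^{n-1-q}H^{n-1}(H_F)$, and $P\mapsto[P]_q$ induces an isomorphism $J_{e+qd}\cong\Fil^{n-1-q}/\Fil^{n-q}$. \qed
\end{thm}

Each $A\in S_d$ defines a constant vector field $\partial_A$ on $S_d$. We write $\nabla_A$ for the Gauss--Manin derivative along it; in particular $\nabla_1$ corresponds to $A=z_0^d$. For constant $P$,
\begin{equation}\label{gm}
\nabla_A[P]_q=-(q+1)[AP]_{q+1}.
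\end{equation}
So the derivatives of order at most $q$ of the classes $[g]$ span $\Fil^{n-1-q}$.

\section{Basic structure of families of embeddings}\label{structure-section}

The group $G:=\Aff_n\times\cc^*$ acts on $S_d$ by $(a,s)\cdot F:=sF\circ a^{-1}$. By (G3), good polynomials have finite stabilizers.

\begin{defn}
A {\em complete family} consists of a smooth irreducible affine variety $T$, a family of good polynomials parametrized by $T$, and a family of closed embeddings of the corresponding hypersurfaces, with equation $f\in\sO(T)[x]$ of constant degree $D$. We require the induced map $M:=G\times T\to S_d$ to be \'etale. We extend the family to $M$ by letting $(a,s)$ send $(F,\iota,f)$ to $(sF\circ a^{-1},\iota\circ a^{-1},f)$. The family is {\em typical} if all of its members are.
\end{defn}

\begin{lemma}\label{spread-lemma}
Assume that every typical complete family has a member which extends, with $\deg(\zeta)\leq D$. Then for very general $F$ every typical embedding of $H_F$ extends.
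\end{lemma}

\begin{proof}
Fix $N$. Consider the tuples consisting of a good $F$, a polynomial $f$, and two polynomial maps inducing mutually inverse isomorphisms between the schemes $\{F=0\}$ and $\{f=0\}$, together with the cofactors in the identities which express this. If all these polynomials have degree at most $N$, the tuples form a variety. Typicality is a constructible condition on it, since Betti numbers are constructible in families. The existence of $\zeta$ with $\deg(\zeta)\leq N$ is also constructible, since $\deg(\zeta^{-1})\leq N^{n-1}$ \cite{BCW}.

Let $Z_N$ be the constructible set of typical tuples with no such $\zeta$. If $Z_N$ dominates $S_d$, it contains a locally closed subvariety \'etale over $S_d$. Slicing it transversally to the $G$-orbits and shrinking gives a complete family which violates the assumption. So no $Z_N$ dominates $S_d$.
\end{proof}

For the rest of this section we fix a complete family, and we freely replace $T$ by a variety \'etale over it. We identify $\{F=0\}$ with $\{f=0\}$, and denote this family of hypersurfaces by $H\to M$. Let $U:=(\cc^n\times M)\setminus\{f=0\}$. Choose a compactification $X\to M$ of $\cc^n\times M$ such that
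\begin{itemize}
\item $X$ is pulled back from $T$ and dominates $\pp^n\times M$,
\item $f$ extends to a morphism $X\to\pp^1$, and
\item $X\to M$, with boundary $X\setminus U$, is as in situation (I).
\end{itemize}
For $m\in M$ the residue gives isomorphisms of mixed Hodge structures $H^i(U_m)\cong H^{i-1}(H_m)(-1)$, $i\geq1$. In particular
\begin{equation}\label{vanishing}
H^{n-1}(U_m)=0.
\end{equation}
We identify $H^n(U_m)$ with $H^{n-1}(H_m)$, and write $\sH$ for the corresponding flat bundle on $M$.

\begin{defn}[Adjoints]
Let $\omega:=dx_1\wedge\cdots\wedge dx_n$. For $g\in S_e$ there is a unique relative logarithmic form $\alpha_g=\tilde g\,\omega/f$ on $U$ with residue $g\,dz/dF$. We call $\tilde g\in\sO(M)[x]$ the {\em adjoint} of $g$.
\end{defn}

Since $\alpha_g$ has at most a simple pole along the hyperplane at infinity, $\deg(\tilde g)\leq D-n$. Since the units of $H_m$ are constant, there is a unit $\epsilon$ on $M$ such that $\tilde g|_H=\epsilon g$. We will repeatedly use the following observation:
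\begin{equation}\label{low-degree}
\text{a polynomial in $x$ of degree less than $D$ which vanishes on $H$ is zero.}
\end{equation}
For example it implies that $\tilde 1=\epsilon$. Uniqueness of $\alpha_g$ gives
\begin{equation}\label{equivariance}
\alpha_g((a,s)\cdot m)=s^{-1}\det(a)\,\alpha_{g\circ a}(m).
\end{equation}

Let $K$ be the kernel of the multiplication map $S_d\otimes S_e\to S_{d+e}$. Let $\Omega$ be the product of $\omega/f$ with the pull back of a translation invariant volume form on $S_d$. We denote the divergence with respect to $\Omega$ by $\Div$.

\begin{prop}\label{theta-prop}
For each $r=\sum_iA_i\otimes g_i\in K$ there is a unique vector field
\[
\theta_r=\sum_i\tilde g_i\,\partial_{A_i}+\sum_jw_j\frac{\partial}{\partial x_j},\qquad w_j\in\sO(M)[x],
\]
such that $\theta_r\otimes\omega/f$ is a section of $T_X(-\log)\otimes\Omega^n_{X/M}(\log)$. Moreover:
\begin{enumerate}
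\item $\theta_r(f)/f$ is the adjoint of an element $\gamma(r)\in S_e\otimes\sO(M)$.
\item $\Div(\theta_r)=0$.
\item The restriction of $\theta_r$ to $H$ annihilates $z_1,\ldots,z_n$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{gm}, $\sum_i\nabla_{A_i}[g_i]=0$. So $\theta_r$ exists by assertion (1) of Theorem \ref{hodge-thm}, and it is unique by \eqref{vanishing}. Assertion (1) follows by contracting with the logarithmic form $df/f$.

Writing out the divergence in coordinates shows that for a function $h$ which is regular on the fibres of $U\to M$,
\begin{equation}\label{div-formula}
[\Div(h\theta_r)\,\omega/f]=\sum_i\nabla_{A_i}[h\,\alpha_{g_i}].
\end{equation}
The contraction of $\Omega$ with $\theta_r$ has logarithmic poles on $X$, and hence so does its differential. So $\Div(\theta_r)\,\omega/f$ is a relative logarithmic form. Its class is zero by \eqref{div-formula}, which proves assertion (2).

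The restriction of $\theta_r\otimes\omega/f$ to $H$ is a logarithmic lift of $\sum_i\partial_{A_i}\otimes g_i\,dz/dF$. Another lift is the field $\sum_ig_i\partial_{A_i}$ taken with $z$ fixed. Indeed, as a section of $T_{\pp^n\times M}(e)$ it is tangent to $\{F=0\}$ and to $\{z_0=0\}$. The difference of the two lifts is a logarithmic $(n-2)$-form on each $H_m$. It vanishes since $H^{n-2}(H_m)=0$, and this proves assertion (3).
\end{proof}

\section{Degrees of adjoints}\label{degree-section}

In this section we state the properties of complete families on which the main results rest. Two examples first show what can go wrong for an individual hypersurface. Both polynomials satisfy (G1).

\subsection{Motivation}

\begin{example}[{cf.\ \cite[Example 1]{SY}}]\label{typical-example}
Let $d$ be even and $F:=z_1^d+\cdots+z_n^d+z_1$. Set $P:=x_1^{d/2}+x_2^d+\cdots+x_n^d$. Then $\iota:=(z_1^2,z_2,\ldots,z_n)$ is a closed embedding of $H_F$ with equation $f=P^2-x_1$. The substitution $z_1=-P$ identifies $f^{-1}(c)$ with
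\[
\{(z_1^2-c)^{d/2}+z_2^d+\cdots+z_n^d+z_1=0\},
\]
so $\iota$ is typical. The adjoint of $z_1$ is a constant multiple of $P$, and its degree is exactly $\deg(f)/2$. If $\iota$ extended, then $\zeta^*(z_1\,dz/F)$ would be logarithmic, so that the first component of $\zeta$ would be $-P$. This is impossible since $P$ has a critical point.
\end{example}

\begin{example}\label{infinite-example}
Let $F:=z_2+z_1z_2^{d-1}+z_1^d+Q$, where $Q:=z_3^d+\cdots+z_n^d$, and let $k>d$. By Hensel's lemma there is $p\in\cc[z_1,z_3,\ldots,z_n]$ such that $F$ is the product of $z_2-p$ and a unit modulo $z_1^k$. So $(z_2-p)/z_1^k$ is regular on $H_F$, and
\[
\iota_k:=\bigl(z_1,\,(z_2-p)/z_1^k,\,z_3,\ldots,z_n\bigr)
\]
is a closed embedding; it is an affine modification in the sense of \cite{KZ}. Its equation is
\[
f_k:=F(x_1,p+x_1^kx_2,x_3,\ldots,x_n)/x_1^k .
\]
The same argument shows that $f_k^{-1}(c)\cong\{F=cz_1^k\}$.

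Let $c$ be general and $h:=F-Q-cz_1^k\in\cc[z_1,z_2]$. Then $h$ is non-degenerate for its Newton polygon, which has vertices $(0,1),(d,0),(k,0),(1,d-1)$. Hence the part of $\{h=0\}$ in the torus has Euler characteristic $-(k(d-1)-d+1)$ \cite{Kh}. The curve has $k-d+1$ further points on the axes, so $\chi(h=0)=-k(d-2)$. Projecting to the $(z_1,z_2)$-plane gives
\[
\chi(f_k^{-1}(c))=\chi(h=0)+\chi(h\neq0)\,\chi(Q=1)=1-(1-d)^{n-2}\bigl(k(d-2)+1\bigr).
\]
It follows that no two of the hypersurfaces $\iota_k(H_F)$ are equivalent under an automorphism of $\cc^n$, and that no $\iota_k$ is typical.
\end{example}

\subsection{Basic properties of complete families}
The proofs of Theorems \ref{integral-thm}, \ref{period-thm} and \ref{degree-thm} are in Appendices \ref{integral-appendix}, \ref{period-appendix} and \ref{degree-appendix} respectively. Fix a complete family, and a small analytic neighborhood $M^\circ$ of a general point of $M$.

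\begin{thm}\label{integral-thm}
There is a nowhere vanishing holomorphic function $\phi$ on $M^\circ$, locally constant on the orbits of $\Aff_n$, such that $u:=f/\phi$ satisfies $\theta_r(u)=0$ for all $r\in K$.
\end{thm}

Let $\sigma_g(t)$ be the class of $\tilde g\,\omega/df$ on the hypersurface $\{u=t\}$. For small $t$, transport of cycles from $H_m$ gives a map $H^{n-1}(\{u=t\})\to H^{n-1}(H_m)$. In the same way we regard the class $[g]_{F'}$ of $g\,dz/dF'$ as an element of $H^{n-1}(H_m)$ if $F'$ is close to $F$.

\begin{thm}[Normal form of periods]\label{period-thm}
Assume the family is typical. Then the above map is an isomorphism for small $t$, and one of the following holds on $M^\circ$ for all $g\in S_e$:
\begin{enumerate}
\item $\sigma_g(t)=[g]_{F+bt^k}$, where $k\geq1$ and $b\in\cc^*$;
\item $\sigma_g(t)=\rho(t)[g]$, where $\rho\in\cc\{t\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{degree-thm}
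Assume the family is typical.
\begin{enumerate}
\item If $\deg(g)\leq1$, then $\deg(\tilde g)\leq D/2-n$.
\item If $r=\sum_iA_i\otimes g_i\in K$ and $\deg(g_i)\leq1$ for all $i$, then for all $P\in\sO(M)[x]$,
\[
\deg(\theta_r(P))\leq\deg(P)+D/2-n.
\]
\end{enumerate}
\end{thm}

Note that assertion (1) is exactly what fails in Example \ref{typical-example}.

\section{Uniqueness of embeddings}\label{rigid-section}

\begin{thm}\label{main-thm}
Let $n\geq3$, and let $F$ be a very general polynomial in $n$ variables of degree $d\geq2n+2$. A closed embedding of $H_F$ in $\cc^n$ extends iff it is typical.
\end{thm}

\begin{proof}
The $(\Rightarrow)$ implication is clear. For the converse, take a typical complete family; we verify the hypothesis of Lemma \ref{spread-lemma}. Set $\zeta_i:=\tilde z_i/\epsilon$ and $\zeta:=(\zeta_1,\ldots,\zeta_n)$. Then $\zeta_i|_H=z_i$, i.e.\ $\zeta\circ\iota$ is the inclusion, and $\deg(\zeta)\leq D/2-n$. It remains to show that $\zeta$ is an automorphism for some $m\in M$. Note that $\zeta$ is dominant for each $m$, since its image contains $H_F$ and $H_F$ is not unirational.

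\begin{claim}
For some $m\in M$ there is a non-constant $\beta\in\cc[t]$ such that $F\circ\zeta=\beta(f)$ and $\beta(0)=0$.
\end{claim}

\begin{proof}
Let $r:=\ell A\otimes\ell'z_0^{e-1}-\ell'A\otimes\ell z_0^{e-1}$, where $\ell,\ell'\in S_1$ and $A\in S_{d-1}$. The polynomial $\theta_r(\zeta_i)$ vanishes on $H$ by Proposition \ref{theta-prop}, and it has degree at most $D-2n$ by Theorem \ref{degree-thm}. So it is zero by \eqref{low-degree}.

Hence the generically \'etale map $(\zeta,\mathrm{id}):\cc^n\times M\to\cc^n\times M$ takes $\theta_r$ to $\epsilon\,(\ell'(z)\partial_{\ell A}-\ell(z)\partial_{\ell'A})$. At a point $(z,m)$ these vectors span the space of all elements of $S_d$ which vanish at $z$. This is the tangent space to the fibre of the map $(z,m)\mapsto(z,F(z))$. Theorem \ref{integral-thm} then implies that near a general point of $\cc^n\times M^\circ$,
\[
u=\Psi(\zeta,F(\zeta))
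\]
for a holomorphic function $\Psi$.

Let $\Aff_n$ act on $M$, keeping $x$ fixed. By \eqref{equivariance}, $\zeta(a\cdot m)=a\circ\zeta(m)$, whereas $u$ and $F(\zeta)$ are invariant. So $\Psi$ depends only on its last argument. Consequently $df\wedge d(F\circ\zeta)=0$ on $\cc^n$ for some $m$. The general fibre of $f$ is connected, so $F\circ\zeta$ is a rational function of $f$. It is a polynomial in $f$ since $f$ is surjective. Finally, $F\circ\zeta$ is non-constant and vanishes on $\{f=0\}$.
\end{proof}

Fix such an $m$. Let $j\neq0$ be the Jacobian determinant of $\zeta$.

\begin{claim}
$\deg(\beta)=1$ and $\deg(j)<D$.
\end{claim}

\begin{proof}
Let $j_i$ be the Jacobian determinant of the map obtained from $\zeta$ by replacing $\zeta_i$ with $f$. Differentiating $F\circ\zeta=\beta(f)$ gives
\[
P:=\frac{j}{\beta'(f)}=\frac{j_i}{(\partial_iF)\circ\zeta},\qquad 1\leq i\leq n.
\]
We first show that $P$ is a polynomial. Suppose it has a pole along a prime divisor $E$. Then $f$ is constant on $E$, and $\zeta$ maps $E$ to a critical point $p$ of $F$. Let $v:=\min_i\ord_E(\zeta_i-p_i)\geq1$. By (G2), $\ord_E((\partial_iF)\circ\zeta)=v$ for some $i$. On the other hand, the Jacobian of functions which vanish along $E$ to orders $v_1,\ldots,v_n$ has order at least $\sum v_i-1$. So $\ord_E(j_i)\geq(n-1)v\geq v$, a contradiction.

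Let $\delta:=\deg(\zeta)$. By (G1) there is $i$ such that $(\partial_iF)\circ\zeta$ has degree $(d-1)\delta$. Since $\deg(j_i)\leq(n-1)\delta+D-n$,
\[
0\leq\deg(P)\leq D-n-(d-n)\delta.
\]
Since $D\deg(\beta)\leq d\delta$, it follows that $\deg(\beta)<d/(d-n)<2$. Then $\deg(j)=\deg(P)<D$.
\end{proof}

So $F\circ\zeta=bf$ with $b\in\cc^*$, and $\zeta^*(dz/F)=j\omega/(bf)$. Taking residues shows that $j$ restricts to a unit on $\{f=0\}$, i.e.\ to a non-zero constant. By \eqref{low-degree}, $j$ is constant.

Finally, consider an extension to $\cc(x)$ of the valuation $\ord_{H_F}$ of $\cc(\zeta)$. It is divisorial, and its residue field is finite over $\cc(H_F)$, hence not ruled. By Abhyankar's theorem \cite{Ab}, a divisorial valuation whose center on $\pp^n$ has codimension at least two has ruled residue field. The hyperplane at infinity is ruled as well. So the center is a prime divisor of $\cc^n$ on which $F\circ\zeta=bf$ vanishes, i.e.\ it is $\{f=0\}$. Thus the extension is unique, and it has ramification index and residue degree one. Hence $\zeta$ is birational. A birational polynomial map with constant Jacobian is an automorphism \cite[Theorem 2.1]{BCW}, and this completes the proof.
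\end{proof}

For the applications we need to know that the fibres of $F$ have no unexpected isomorphisms.

\begin{lemma}\label{iso-lemma}
If $F$ is good, then the only isomorphisms between smooth fibres of $F$ are the identity maps.
\end{lemma}

\begin{proof}
An isomorphism $\varphi:F^{-1}(c)\to F^{-1}(c')$ preserves logarithmic forms, and it preserves $dz/dF$ up to a constant. So it preserves the restriction of $S_e$. It therefore preserves the restriction of $S_1$, which consists of the functions whose $e$-th power lies in that of $S_e$. Hence $\varphi$ is affine, and $(F-c')\circ\varphi$ is proportional to $F-c$. By (G4), $\varphi(z)=sz+v$ with $s\in\cc^*$. The terms of degree $d-1$ give $(s-1)F_{d-1}=\sum_iv_i\partial_iF_d$, so that $s=1$ and $v=0$.
\end{proof}

\begin{cor}\label{amp-cor}
Let $F$ be as in Theorem \ref{main-thm}, and let $c_0=0,c_1,\ldots,c_k$ be distinct regular values of $F$, with $k>(d-1)^n$. Then the smooth hypersurface $\{\prod_i(F-c_i)=0\}$ of $\cc^n$ has the Abhyankar--Moh property.
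\end{cor}

\begin{proof}
Let $\iota$ be a closed embedding of the hypersurface, and let $f_i$ be an equation of the image of $F^{-1}(c_i)$. Each of $f_0,f_i$ is a unit, hence constant, on the zero set of the other. So each divides the other minus a constant, and $f_i$ is a linear function of $f_0$. The images are therefore fibres of $f_0$, and Lemma \ref{many-lemma} shows that $\iota|_{H_F}$ is typical.

Let $\zeta$ be the automorphism given by Theorem \ref{main-thm}. Then $F\circ\zeta$ is proportional to $f_0$. So $\zeta\circ\iota$ maps each $F^{-1}(c_i)$ isomorphically onto a fibre of $F$, and it is the identity by Lemma \ref{iso-lemma}.
\end{proof}

\begin{cor}\label{torelli-cor}
Let $F$ be as in Theorem \ref{main-thm}, and let $P$ be any polynomial in $n$ variables. If $P^{-1}(c)\cong F^{-1}(c)$ for uncountably many $c$, then $P=F\circ\zeta$ for an automorphism $\zeta$ of $\cc^n$.
\end{cor}

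\begin{proof}
Theorem \ref{main-thm} applies to $F-c$ for all but countably many $c$. So we may choose $c$ among the given values such that it applies and $P^{-1}(c)$ is a general fibre of $P$. Then $(F-c)\circ\zeta=b(P-c)$ for an automorphism $\zeta$ and $b\in\cc^*$. For the other given values $c'$ we get $F^{-1}(c')\cong F^{-1}(c+b(c'-c))$, and Lemma \ref{iso-lemma} implies that $b=1$.
\end{proof}

\appendix

\section{Some properties of Jacobian rings}\label{sym-appendix}

Let $F$ be good. By Macaulay's theorem the pairings $J_k\times J_{\varsigma-k}\to J_\varsigma$ are perfect. In particular, an element of $J_k$ annihilated by $S_i$ is zero if $i+k\leq\varsigma$. We use the symmetrizer lemma in the following form (cf.\ \cite{DG}).

\begin{lemma}\label{sym-lemma}
Let $\chi:S_a\to J_b$ be linear, with $b\leq\varsigma-d$.
\begin{enumerate}
\item If $\ell\chi(\ell'h)=\ell'\chi(\ell h)$ for all $\ell,\ell'\in S_1$ and $h\in S_{a-1}$, then $\chi$ is multiplication by an element of $J_{b-a}$. In particular $\chi=0$ if $b<a$.
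\item Let $\chi':S_{a'}\to J_{b+a'-a}$ be linear, with $a'+b<\varsigma$. If $A'\chi(A)=A\chi'(A')$ for all $A,A'$, then $\chi$ and $\chi'$ are multiplication by the same element of $J_{b-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex
\[
J_{b-1}\to\mathrm{Hom}(S_1,J_b)\to\mathrm{Hom}(\Lambda^2S_1,J_{b+1})
\]
is dual to the part of the Koszul complex which computes $\mathrm{Tor}_1^S(J,\cc)$ in degree $\varsigma-b+1>d$. So it is exact. Under the hypothesis of (1) it follows that $\chi(\ell h)=\ell\chi_1(h)$ for a unique $\chi_1:S_{a-1}\to J_{b-1}$. The map $\chi_1$ satisfies the same hypothesis, so (1) follows by induction on $a$.

In (2), the element $\ell\chi(\ell'h)-\ell'\chi(\ell h)$ is annihilated by $S_{a'}$ and is therefore zero. So $\chi$ is multiplication by some $q$. Then $\chi'(A')-qA'$ is annihilated by $S_a$ and is zero as well.
\end{proof}

\begin{lemma}\label{z0-lemma}
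If $\ell\in S_1$ is non-zero, then $z_0^d\ell\neq0$ in $J$.
\end{lemma}

\begin{proof}
Otherwise, by Euler's identity, $z_0^d\ell=\ell_0z_0\partial_0F+\sum_{i\geq1}q_i\partial_iF$ with $\ell_0\in S_1$ and $q_i\in S_2$. The partial derivatives of $F_d$ form a regular sequence of degree $d-1>2$, so $z_0$ divides each $q_i$. Dividing by $z_0$ gives a contradiction to (G3).
\end{proof}

\section{Existence of a first integral}\label{integral-appendix}

In this section we prove Theorem \ref{integral-thm}. For a triple $\kappa=(\ell,\ell',A)\in S_1\times S_1\times S_{d-1}$ and $h\in S_{e-1}$, set
\[
r_\kappa(h):=\ell A\otimes\ell'h-\ell'A\otimes\ell h\in K,\qquad\gamma_\kappa(h):=\gamma(r_\kappa(h)).
\]
If $\psi$ is a linear map from $S_k$ to the sections of a flat bundle on $M$, define a map on $S_{k-1}$ by
\[
(\Box_\kappa\psi)(h):=\nabla_{\ell A}\psi(\ell'h)-\nabla_{\ell'A}\psi(\ell h).
\]
The operators $\Box_\kappa$ commute with each other, and they annihilate the map $g\mapsto[g]$. If $\chi$ takes values in $S_e\otimes\sO_M$, then by \eqref{gm}
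\begin{equation}\label{symbol}
(\Box_\kappa[\chi])(h)\equiv-\bigl[A\bigl(\ell\chi(\ell'h)-\ell'\chi(\ell h)\bigr)\bigr]_1\pmod{\Fil^{n-1}}.
\end{equation}

\begin{lemma}\label{commute-lemma}
$\Box_{\hat\kappa}[\gamma_\kappa]=\Box_\kappa[\gamma_{\hat\kappa}]$ for all triples $\kappa,\hat\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the $n$-th cohomology of the complex of relative forms $\eta+\eta'\log f$, where $\eta,\eta'$ are regular on $U$ and $\log f$ is a formal symbol. It carries a Gauss--Manin connection, and by \eqref{vanishing} it contains $\sH$ as a flat subbundle. Set $\Lambda(g):=[\alpha_g\log f]\in\mathcal E$. Identity \eqref{div-formula} holds in $\mathcal E$ with $h=\log f$, and $\Div(\log f\cdot\theta_r)=\theta_r(f)/f$. So $[\gamma_\kappa]=\Box_\kappa\Lambda$, and the lemma follows.
\end{proof}

\begin{lemma}
There is a closed $1$-form $\lambda$ on $M$, which vanishes on the orbits of $\Aff_n$, such that $\gamma(\sum_iA_i\otimes g_i)=\sum_i\lambda(A_i)g_i$ on $K$.
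\end{lemma}

\begin{proof}
Let $\kappa=(\ell,\ell',A)$, $\hat\kappa=(\hat\ell,\hat\ell',\hat A)$ and $h\in S_{e-2}$. Lemma \ref{commute-lemma} and \eqref{symbol} give the following identity in $J_{d+e}$:
\[
\hat A\bigl(\hat\ell\gamma_\kappa(\hat\ell'h)-\hat\ell'\gamma_\kappa(\hat\ell h)\bigr)=A\bigl(\ell\gamma_{\hat\kappa}(\ell'h)-\ell'\gamma_{\hat\kappa}(\ell h)\bigr).
\]
The two brackets lie in $J_{e+1}$ and are linear in $A$ and $\hat A$ respectively. Since $e+1<d-1$, they vanish by assertion (2) of Lemma \ref{sym-lemma}. By assertion (1), $\gamma_\kappa$ is then multiplication by a linear form.

Fix a point of $M$. Let $\mathfrak m$ be the irrelevant ideal of $S$, and let $R=\bigoplus_kR_k$ be the kernel of $S_d\otimes S\to\mathfrak m^d$, so that $K=R_e$. Since $\mathfrak m^d$ has a linear resolution, $R$ is generated by $R_1$ with linear relations. Moreover $R_1$ is spanned by the elements $\ell A\otimes\ell'-\ell'A\otimes\ell$. We have shown that there is a linear map $\gamma_1:R_1\to S_1$ with $\gamma(hr)=h\gamma_1(r)$ for all $h\in S_{e-1}$. Multiplying a linear relation by $z_0^{e-2}$ shows that $\gamma_1$ respects it. So $\gamma_1$ extends to a homomorphism $R\to S$, which agrees with $\gamma$ on $K$. Since $\mathrm{Ext}^1_S(\mathfrak m^d,S)=0$, it extends further to a homomorphism $S_d\otimes S\to S$ of degree zero. This extension is unique, and it is given by a linear form $\lambda$ on $S_d$. In this way we obtain a $1$-form on $M$.

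Now $\gamma_\kappa(h)=\lambda(\ell A)\ell'h-\lambda(\ell'A)\ell h$. Substituting this in Lemma \ref{commute-lemma} gives an identity in $S_e$. Its value at a point $z\in\cc^{n+1}$ says that
\[
d\lambda\bigl(\ell'(z)\ell A-\ell(z)\ell'A,\ \hat\ell'(z)\hat\ell\hat A-\hat\ell(z)\hat\ell'\hat A\bigr)=0.
\]
So $d\lambda$ vanishes on the kernel of the evaluation at $z$, i.e.\ it is divisible by this evaluation. A $2$-form divisible by three independent linear forms is zero. Hence $d\lambda=0$.

Extend $\theta$ and $\gamma$ to $K\otimes\sO_M$ by linearity. The vector fields $\partial_{\ell\partial_iF}$, $i\geq1$, generate the action of $\Aff_n$. Since $X$ is pulled back from $T$, they lift to logarithmic fields on $X$ which annihilate $x$ and $f$. Uniqueness in Proposition \ref{theta-prop} then gives $\gamma_\kappa=0$ for $\kappa=(\ell,\ell',\partial_iF)$. Hence $\lambda(\ell\partial_iF)=0$.
\end{proof}

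Choose $\phi$ on $M^\circ$ with $d\phi/\phi=\lambda$. Then $\theta_r(f)/f=\sum_i\lambda(A_i)\tilde g_i=\theta_r(\phi)/\phi$, which proves Theorem \ref{integral-thm}. \qed

\section{The normal form of periods}\label{period-appendix}

In this section we prove Theorem \ref{period-thm}. By a {\em solution} we mean a linear map $\psi$ from $S_e$ to the holomorphic sections of $\sH$ over $M^\circ$ such that $\Box_\kappa\psi=0$ for all $\kappa$, and
\[
a^*\bigl(\psi(g)(a\cdot m)\bigr)=\det(a)\,\psi(g\circ a)(m)
\]
for all $a\in\Aff_n$ close to the identity. For example, $g\mapsto\nabla_1^j[g]$ is a solution for each $j\geq0$.

\subsection{Solutions of Hodge level one}

\begin{lemma}\label{solution-lemma}
If a solution $\psi$ takes values in $\Fil^{n-2}$, then $\psi(g)=a[g]+b\nabla_1[g]$ for constants $a,b\in\cc$.
\end{lemma}

\begin{proof}
Let $\bar\psi:S_e\to J_{d+e}$ be the reduction of $\psi$ modulo $\Fil^{n-1}$. Modulo $\Fil^{n-2}$ the equations say that $S_{d-1}$ annihilates $\ell\bar\psi(\ell'h)-\ell'\bar\psi(\ell h)$. Since $2d+e\leq\varsigma$, Macaulay's theorem and Lemma \ref{sym-lemma} show that $\bar\psi$ is multiplication by a unique element of $J_d$. Therefore
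\[
\psi(g)=[Qg]_1+[\chi(g)]
\]
with holomorphic maps $Q:M^\circ\to S_d$ and $\chi:M^\circ\to\mathrm{End}(S_e)$. By choosing $Q$ first on a slice we may assume that $Q(a\cdot m)=Q(m)\circ a^{-1}$. Let $Q'(A)$ be the derivative of $Q$ along $\partial_A$. Then
\begin{equation}\label{Q-equivariant}
Q'(\ell\partial_iF)=\ell\partial_iQ,\qquad\ell\in S_1,\ 1\leq i\leq n.
\end{equation}

Fix a point of $M^\circ$. By \eqref{gm} and \eqref{symbol}, the equation $\Box_\kappa\psi=0$ gives the following identity in $J_{d+e}$:
\[
h\bigl(\ell'Q'(\ell A)-\ell Q'(\ell'A)\bigr)=A\bigl(\ell\chi(\ell'h)-\ell'\chi(\ell h)\bigr).
\]
By Lemma \ref{sym-lemma} there is $q(\ell,\ell')\in S_2$ such that the bracket on the left is $q(\ell,\ell')A$ and the bracket on the right is $q(\ell,\ell')h$. The second equality holds in $S$, and it shows that $q$ is alternating and that the cyclic sum of $\ell''q(\ell,\ell')$ is zero. By exactness of the Koszul complex of $S$, there is a linear vector field $\xi$ on $\cc^{n+1}$ with $q(\ell,\ell')=\ell\xi(\ell')-\ell'\xi(\ell)$. Assertion (1) of Lemma \ref{sym-lemma} then shows that
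\[
\chi-\xi:S_e\to S_e\qquad\text{and}\qquad Q'+\xi:S_d\to J_d
\]
are multiplications by scalars.

Apply the second map to $\ell\partial_iF$, $i\geq1$. By \eqref{Q-equivariant}, $\ell\,(\partial_iQ+\xi\partial_iF)=0$ in $J$ for all $\ell$. So $\partial_iQ+\xi\partial_iF$ is a linear combination of $\partial_1F,\ldots,\partial_nF$. It follows that
\[
\partial_i(Q+\xi F)=L_iF,\qquad1\leq i\leq n,
\]
where $L_i$ is a constant vector field in which $\partial_0$ has coefficient $\partial_i(\xi z_0)$. Then $\partial_jL_iF=\partial_iL_jF$. By (G3), $\partial_jL_i=\partial_iL_j$ as polynomials in $\partial_0,\ldots,\partial_n$, so $L_i=c\,\partial_i$ for a scalar $c$ independent of $i$.

Hence $\xi z_0\in\cc z_0$, and $Q+\xi F$ is a linear combination of $F$ and $z_0^d$. After subtracting a multiple of the Euler field we may assume that $\xi z_0=0$, so that $\xi$ is an affine vector field on $\cc^n$. The Lie derivative of $g\,dz/F$ along $\xi$ is exact, so $[\xi g]-[g\,\xi F]_1$ is a multiple of $[g]$ by a scalar independent of $g$. This proves that $\psi(g)=a[g]+b\nabla_1[g]$ for functions $a,b$ on $M^\circ$. By Lemma \ref{z0-lemma} these functions are unique, and hence holomorphic.

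The equations now give $z_0^d(\ell'\partial_{\ell A}b-\ell\partial_{\ell'A}b)h=0$ in $J$ for all $h\in S_{e-1}$. So $b$ is constant, by Macaulay's theorem and Lemma \ref{z0-lemma}. They then give $\ell'\partial_{\ell A}a=\ell\partial_{\ell'A}a$, so that $a$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{period-thm}}
Integrating $\tilde g\,\omega/(f-\phi t)$ over tubes around cycles of $H_m$ shows that the image of $\sigma_g(t)$ in $\sH$ is
\[
\sum_{k\geq0}t^k\psi_k(g),\qquad\text{where }\psi_k(g):=[u^{-k}\alpha_g].
\]
Note that $\psi_0(g)=[g]$. We have $\Div(u^{-k}\theta_r)=0$ by Theorem \ref{integral-thm}. So each $\psi_k$ is a solution, by \eqref{equivariance} and \eqref{div-formula}.

The iterated derivatives of the $\psi_0(g)$ along $M$ span $\sH$. Hence the map $H^{n-1}(\{u=t\})\to H^{n-1}(H_m)$ is surjective for small $t$. Since the family is typical, it is an isomorphism. From now on we use it as an identification.

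\begin{lemma}\label{transversal-lemma}
For small $t\neq0$, the space $\Fil^{n-2}H^{n-1}(\{u=t\})$ has the same dimension as $\Fil^{n-2}H^{n-1}(H_m)$, and it is spanned by the classes $\sigma_g(t)$ and $\nabla_A\sigma_g(t)$.
\end{lemma}

\begin{proof}
Apply semistable reduction \cite{KKMS} to $f:X\to\pp^1$ at $0$. After a base change $f=y^N$ this gives $p:Y\to M^\circ\times\Delta$ as in situation (II). The modification is toroidal, so $H$ is an open subset of a component of $\{y=0\}$. Let $\mathcal V:=R^{n-1}p_*\Omega^\bullet_{Y/M^\circ\times\Delta}(\log)$; it has rank $\mu$.

Since $\alpha_g=(df/f)\wedge(\tilde g\,\omega/df)$ is logarithmic, $\sigma_g$ is a section of $\Fil^{n-1}\mathcal V$. Restriction of forms to the component containing $H$ gives a map $\mathcal V|_{y=0}\to\sH$. This map preserves the Hodge filtrations, commutes with the $\nabla_A$, and sends $\sigma_g$ to $[g]$. So it is surjective, and hence bijective. Therefore the rank of $\Fil^{n-2}\mathcal V$ is at most that of $\Fil^{n-2}\sH$.

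The classes $\sigma_g(t)$ and $\nabla_A\sigma_g(t)$ lie in $\Fil^{n-2}$ by Griffiths transversality. At $t=0$ they span $\Fil^{n-2}\sH$, and the lemma follows by semicontinuity.
\end{proof}

\begin{lemma}\label{compare-lemma}
Let $\tau_g(t)$ be a series of one of the two forms in Theorem \ref{period-thm}. If $\sigma_g(t)-\tau_g(t)=t^j\psi(g)+O(t^{j+1})$ with $j\geq1$, then $\psi(g)=a[g]+b\nabla_1[g]$ for constants $a,b$.
\end{lemma}

\begin{proof}
Among the $\sigma_g$ and $\nabla_A\sigma_g$ choose sections $v_i(t)$ whose values at $t=0$ form a basis of $\Fil^{n-2}\sH$. Let $v_i'(t)$ be the same expressions in $\tau$, so that $v_i'\equiv v_i\pmod{t^j}$. By Lemma \ref{transversal-lemma} and Griffiths transversality, $\partial_t\sigma_g=\sum_ip_iv_i$ with $p_i$ holomorphic at $t=0$. Similarly $\partial_t\tau_g=\sum_ip_i'v_i'$. Subtracting gives
\[
jt^{j-1}\psi(g)\equiv\sum_i(p_i-p_i')v_i\pmod{t^j}.
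\]
So $\psi(g)\in\Fil^{n-2}\sH$. The coefficients of $\tau$ are solutions, so $\psi$ is a solution, and Lemma \ref{solution-lemma} applies.
\end{proof}

If every $\psi_k$ is a constant multiple of $\psi_0$, we are in case (2) of the theorem. Otherwise let $k$ be the least index for which this fails. Applying Lemma \ref{compare-lemma} to the truncation of $\sigma$ below order $k$ gives $\psi_k(g)=a[g]+b\nabla_1[g]$ with $b\neq0$.

Let $\nabla_F$ be the derivative along the Euler field of $S_d$, and let $\nu:=\lambda(F)$. Since $f$ is invariant under $\cc^*$, identity \eqref{equivariance} gives
\begin{equation}\label{weights}
\nabla_F\psi_j=(j\nu-1)\psi_j,\qquad\text{whereas}\qquad\nabla_F\nabla_1^i[g]=-(i+1)\nabla_1^i[g].
\end{equation}
It follows that $\nu=-1/k$, that $a=0$, and that $\psi_j=0$ for $0<j<k$. So $\sigma$ agrees up to order $k$ with
\[
\tau_g(t):=[g]_{F+bt^k}=\sum_i\frac{(bt^k)^i}{i!}\nabla_1^i[g].
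\]
Suppose $\sigma\neq\tau$, and let $t^j\psi$ be the first non-zero term of the difference; then $j>k$. By \eqref{weights}, $\nabla_F\psi=-(1+j/k)\psi$. But Lemma \ref{compare-lemma} allows only the eigenvalues $-1$ and $-2$. This contradiction completes the proof of Theorem \ref{period-thm}. \qed

\section{Growth at infinity}\label{degree-appendix}

In this section we prove Theorem \ref{degree-thm}. We now regard $\sigma_g$ as a function of the value $c=\phi t$ of $f$.

\begin{lemma}\label{growth-lemma}
If $\deg(g)\leq1$, then for each $m\in M^\circ$ all periods of $\sigma_g$ are $O(|c|^{-1/2})$ as $c\to\infty$ in sectors.
\end{lemma}

\begin{proof}
First assume case (1) of Theorem \ref{period-thm}. By analytic continuation, the periods of $\sigma_g$ are periods of $g\,dz/dF$ on $\{F=w^d\}$, where $w^d=-bt^k$. Under $z=wz'$ these hypersurfaces become a topologically trivial family near $w=\infty$, with limit $\{F_d=1\}$. So the periods are $O(|w|^{n+1-d})$. Since $d\geq2n+2$, this is $O(|c|^{-k/2})$.

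Now assume case (2). Then $\sigma_g$ is $\rho$ times a flat multivalued section. Since $\sigma_g$ is single valued, the monodromy along a loop in the $c$-line multiplies all the $[g]$ by the same scalar. This scalar is an eigenvalue of the monodromy, so it is locally constant in $m$. The derivatives of the $[g]$ along $M$ span $\sH$, so the monodromy is itself a scalar. It preserves a lattice, so it is $\pm1$. Thus $\rho^2$ is single valued and of moderate growth, and $\rho$ is asymptotic to a non-zero multiple of $c^{i/2}$ for an integer $i$. We have to show that $i<0$.

Let $\bar H$ be the closure of $H_m$ in $X_m$. The form $dz/dF$ is holomorphic on $\bar H$. Since $X_m$ is rational, $H^1(K_{X_m})=0$, so $dz/dF$ is the residue of a section of $K_{X_m}+\bar H$. By uniqueness this section is $\alpha_1$. Hence $\alpha_1$ is square integrable on $\{|f|>1\}$, i.e.
\[
\int_{|c|>1}\|\sigma_1(c)\|^2\,\frac{|dc\wedge d\bar c|}{|c|^2}<\infty,
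\]
where $\|\cdot\|$ is the $L^2$-norm on the fibre. For general $c$, the form $\sigma_1(c)$ is holomorphic on the compactified fibre. So its class comes from compactly supported cohomology, and its norm is computed by the intersection form. As the intersection form is flat, $\|\sigma_1(c)\|$ is a positive constant times $|\rho|$. Therefore $i<0$.
\end{proof}

Apply semistable reduction to $f:X\to\pp^1$ at $\infty$, with a base change $c=y^{-2N}$. This gives $p:Y\to B:=M^\circ\times\Delta$ as in situation (II). We identify $L=\Omega^{n-1}_{Y/B}(\log)$ with $\Omega^n_{Y/M^\circ}(\log)$ via the wedge product with $df/f$, so that $\sigma_g$ corresponds to $\alpha_g$. By Lemma \ref{growth-lemma} and assertion (2) of Theorem \ref{hodge-thm},
\begin{equation}\label{half-form}
f^{1/2}\alpha_g\ \text{is a section of $L$ on $Y$ if }\deg(g)\leq1.
\end{equation}

Now let $r=\sum_iA_i\otimes g_i\in K$ with $\deg(g_i)\leq1$. Over $\{y\neq0\}$, the tensor $f^{1/2}\theta_r\otimes\omega/f$ is a lift in \eqref{lift-sequence} of
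\[
\sum_i\bigl(\partial_{A_i}+\lambda(A_i)\,c\,\partial_c\bigr)\otimes f^{1/2}\alpha_{g_i}.
\]
By \eqref{half-form} the latter is a section of $T_B(-\log)\otimes p_*L$ on all of $B$. The obstruction to lifting it lies in the locally free sheaf $R^1p_*\Omega^{n-2}_{Y/B}(\log)$. It vanishes on $\{y\neq0\}$, and hence everywhere. Since the family is typical, $p_*\Omega^{n-2}_{Y/B}(\log)=0$, so that lifts are unique. It follows that
\begin{equation}\label{half-field}
f^{-1/2}\theta_r\otimes\omega\ \text{is a section of }T_Y(-\log)\otimes L\ \text{on }Y.
\end{equation}

Choose a component $E$ of $\{y=0\}$ which dominates the hyperplane at infinity of $\pp^n\times M^\circ$. On rational functions of $x$, the order of pole along $E$ is a positive multiple of the degree. At a general point of $E$ the map to $\pp^n\times M^\circ$ is a cyclic cover branched along the hyperplane, so $\omega/x_1^n$ generates $L$ there.

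By \eqref{half-form}, $\tilde g\,x_1^nf^{-1/2}$ has no pole along $E$. This is assertion (1) of Theorem \ref{degree-thm}. By \eqref{half-field}, the field $x_1^nf^{-1/2}\theta_r$ is logarithmic along $E$, so it does not increase orders of poles. This is assertion (2). \qed

\begin{thebibliography}{KKMS73}

\bibitem[Abh56]{Ab} S.~Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956).

\bibitem[AM75]{AM} S.~Abhyankar and T.-T.~Moh, Embeddings of the line in the plane, J. Reine Angew. Math. 276 (1975).

\bibitem[AS78]{ASi} S.~Abhyankar and B.~Singh, Embeddings of certain curves in the affine plane, Amer. J. Math. 100 (1978).

\bibitem[AS96]{ASa} S.~Abhyankar and A.~Sathaye, Uniqueness of plane embeddings of special curves, Proc. Amer. Math. Soc. 124 (1996).

\bibitem[AS06]{AsS} M.~Asakura and S.~Saito, Generalized Jacobian rings for open complete intersections, Math. Nachr. 279 (2006); arXiv:math/0203147.

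\bibitem[BCW82]{BCW} H.~Bass, E.~Connell and D.~Wright, The Jacobian conjecture: reduction of degree and formal expansion of the inverse, Bull. Amer. Math. Soc. 7 (1982).

\bibitem[Bro88]{Br} S.~A.~Broughton, Milnor numbers and the topology of polynomial hypersurfaces, Invent. Math. 92 (1988).

\bibitem[CD87]{CD} J.~Carlson and R.~Donagi, Hypersurface variations are maximal, I, Invent. Math. 89 (1987).

\bibitem[Del71]{De} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).

\bibitem[Don83]{Do} R.~Donagi, Generic Torelli for projective hypersurfaces, Compositio Math. 50 (1983).

\bibitem[DG84]{DG} R.~Donagi and M.~Green, A new proof of the symmetrizer lemma and a stronger weak Torelli theorem for projective hypersurfaces, J. Differential Geom. 20 (1984).

\bibitem[GZK89]{GKZ} I.~Gelfand, A.~Zelevinsky and M.~Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989).

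\bibitem[Gri69]{Gr} P.~Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969).

\bibitem[Jel97]{Je} Z.~Jelonek, A hypersurface which has the Abhyankar--Moh property, Math. Ann. 308 (1997).

\bibitem[Kal91]{Ka91} S.~Kaliman, Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$, Proc. Amer. Math. Soc. 113 (1991).

\bibitem[Kal02]{Ka02} S.~Kaliman, Polynomials with general $\cc^2$-fibers are variables, Pacific J. Math. 203 (2002).

\bibitem[KZ99]{KZ} S.~Kaliman and M.~Zaidenberg, Affine modifications and affine hypersurfaces with a very transitive automorphism group, Transform. Groups 4 (1999).

\bibitem[Kat72]{Katz} N.~Katz, Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration), Invent. Math. 18 (1972).

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, Toroidal embeddings I, Lecture Notes in Math. 339, Springer, 1973.

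\bibitem[Kho78]{Kh} A.~Khovanskii, Newton polyhedra and the genus of complete intersections, Funct. Anal. Appl. 12 (1978).

\bibitem[MM64]{MM} H.~Matsumura and P.~Monsky, On the automorphisms of hypersurfaces, J. Math. Kyoto Univ. 3 (1964).

\bibitem[Moh74]{Mo} T.-T.~Moh, On analytic irreducibility at $\infty$ of a pencil of curves, Proc. Amer. Math. Soc. 44 (1974).

\bibitem[Ope26a]{OAa} OpenAI, An explicit noncoordinate polynomial with affine three-space zero fibre, preprint, September 2026, github.com/openai/math.

\bibitem[Ope26b]{OAb} OpenAI, A stable coordinate that is not a coordinate in four variables, preprint, October 2026, github.com/openai/math.

\bibitem[SY01]{SY} V.~Shpilrain and J.-T.~Yu, Embeddings of hypersurfaces in affine spaces, J. Algebra 239 (2001); arXiv:math/0010211.

\bibitem[Siu04]{Siu} Y.-T.~Siu, Hyperbolicity in complex geometry, in: The legacy of Niels Henrik Abel, Springer, 2004.

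\bibitem[Sri91]{Sr} V.~Srinivas, On the embedding dimension of an affine variety, Math. Ann. 289 (1991).

\bibitem[Ste76]{St} J.~Steenbrink, Limits of Hodge structures, Invent. Math. 31 (1976).

\bibitem[SZ85]{SZ} J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure I, Invent. Math. 80 (1985).

\bibitem[Suz74]{Su} M.~Suzuki, Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\cc^2$, J. Math. Soc. Japan 26 (1974).

\bibitem[Voi96]{Vo} C.~Voisin, On a conjecture of Clemens on rational curves on hypersurfaces, J. Differential Geom. 44 (1996).

\end{thebibliography}

\end{document}
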